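\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz,hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{disc}{Discussion}
\newtheorem{obs}{Observation}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\len}{len}

\begin{document}

\title{\textbf{Three globally coupled doubling maps:\\ a short proof via signed gaps}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Three doubling maps with diffusive mean-field coupling are considered. By a theorem of S\'elley and B\'alint, which builds on work of Koiller and Young and of Fernandez, this system has a single absolutely continuous invariant measure for weak coupling, at least six ergodic components for intermediate coupling, and an attractor made of three circles for strong coupling. We give a short, self-contained proof, with the same thresholds. When the three gaps between the sites are given a common sign recording the cyclic order, their dynamics consists of two homothety formulas, and the loss of ergodicity follows from one inequality. A perimeter estimate replaces the spectral theory of transfer operators.
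\end{abstract}

\section{Introduction}

A coupled map system is a collection of dynamical units, called sites, which interact with a strength $\eps$. For chaotic units and small $\eps$, one expects the statistical behaviour of independent sites to persist, and this has been proved in considerable generality (see \cite{KL} and the review \cite{Ta}). Much less is known about the bifurcations at larger $\eps$. Of these, the \emph{loss of ergodicity} in a system which is still expanding is of particular interest, as it is a deterministic counterpart of a phase transition.

A basic example is the system of \emph{globally coupled doubling maps} of Koiller and Young \cite{KY}, who found the limit states of three strongly coupled sites. Fernandez \cite{F14} showed that three sites lose ergodicity already in the expanding regime. S\'elley and B\'alint \cite[Theorem 3]{SB} obtained six ergodic components for $\frac{4-\sqrt{10}}{2}\le\eps<\frac12$, and collected the three regimes in the theorem which is our subject. Their proof locates the attractor in two hexagons, cuts these into twelve polygons, and follows the sides and vertices of the polygons. It also relies on the transfer operator theory of \cite{Sa,Th}, and on a one-dimensional result from \cite{F14}.

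Later work has constructed invariant unions of polytopes for more sites: by exploiting symmetries \cite{S18}, by computer \cite{F20}, and by solving systems of piecewise linear inequalities \cite{FS}. Invariant measures are then supplied by general results such as \cite{Th} or Tsujii's theorem \cite{Ts}. Closest to the present paper is the work of Fernandez and Vernier \cite{FV}. They factor out permutations of the sites and obtain a map on the simplex of gaps, which is a homothety near each vertex. For three sites they describe an asymmetric invariant polygon, using a central branch which combines an expansion with a permutation.

Two questions guide us here.
\begin{itemize}
\item Can the six components be obtained from a conserved quantity, without following polygons?
\item Can the whole theorem be proved without the general theory of piecewise expanding maps?
\end{itemize}
Both answers are positive. We use the gaps, as in \cite{FV}, but keep the labels of the sites and record their cyclic order by a \emph{sign}. Then every branch is a homothety of the same positive ratio, and the conserved quantity is the \emph{order of the three signed gaps}. Moreover, all the cylinders are convex polygons with angles of at least $60^\circ$, and this gives the ergodic theory we need in an elementary way.

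Section \ref{s2} contains the definitions and the statements, Section \ref{s3} the proofs, and Section \ref{s4} a few closing comments.

\section{Setting and statement of results}\label{s2}

Let $\T=\R/\Z$. Let $g$ be the $1$-periodic function with $g(u)=u$ for $|u|<\frac12$ and $g(\frac12)=0$. The system of $N$ sites is the map $F=F_{\eps,N}$ of $\T^N$ given by
\begin{equation}\label{F}
(Fx)_s=2\Big(x_s+\frac{\eps}{N}\sum_{r=1}^N g(x_r-x_s)\Big)\mod 1,\qquad s=1,\dots,N.
\end{equation}
Null sets, ``almost every'' and ``mod $0$'' refer to Lebesgue measure. An \emph{acim} is an absolutely continuous invariant probability measure, and an \emph{ergodic component} is the support of an ergodic acim. The \emph{Milnor attractor} \cite{Mi} is the smallest closed set which contains the $\omega$-limit set of almost every point.

We begin with an auxiliary statement on the motion of a single site.

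\begin{theo}\label{t1}
Let $N\ge1$ and $0\le\eps\le1$. For almost every $x\in\T^N$ and every $s$, the sequence $(F^nx)_s$ is equidistributed in $\T$, both along the even and along the odd times $n$.
\end{theo}

In particular, the time averages of the distribution of the sites tend to Lebesgue measure. This is \cite[Theorem 1]{SB} for $\eps<\frac12$, and \cite[Conjecture 1]{SB} for $\eps>\frac12$.

The main theorem, \cite[Theorem 3]{SB}, is the following.

\begin{theo}\label{t2}
Let $N=3$.
\begin{enumerate}[(A)]
\item For $0\le\eps<1-\frac{\sqrt2}{2}$, the map $F$ has exactly one acim, and it is ergodic.
\item For $\frac{4-\sqrt{10}}{2}\le\eps<\frac12$, the map $F$ has six or more ergodic components.
\item For $\frac12<\eps<1$, the Milnor attractor of $F$ is $\Gamma_0\cup\Gamma_+\cup\Gamma_-$, where
\[
\Gamma_0=\{(t,t,t):t\in\T\},\qquad \Gamma_\pm=\{(t,\,t\mp\tfrac13,\,t\pm\tfrac13):t\in\T\}.
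\]
The circle $\Gamma_0$ is invariant, while $\Gamma_+$ and $\Gamma_-$ are interchanged.
\end{enumerate}
\end{theo}

\begin{disc}
The sites cut the circle into three gaps. If one gap exceeds $\frac12$, the other two are multiplied by $2(1-\eps)$ and the cyclic order of the sites is kept. Otherwise, the cyclic order and the order of the gap lengths are both reversed. The two reversals cancel if the gaps carry the cyclic order as a sign. So the order of the signed gaps can change only when a gap exceeding $\frac12$ is overtaken by another one. In case (B) this is impossible once all the gaps exceed $\frac\eps3$.
\end{disc}

\begin{rem}
Several ideas below come from earlier work. The use of diagonal circles, the bound $\frac\eps3$, the description of the components by an order of distances, and the area argument which leads to a symmetry axis in part (A) are found in \cite{SB}. The argument on that axis is the classical one for Lorenz maps of slope greater than $\sqrt2$, see \cite{Wi}. Lemma \ref{l2} is a geometric inequality of Lasota--Yorke type \cite{LY}, based on the familiar principle that expansion outweighs local complexity (compare \cite{Sa,Ts}). The proof of Theorem \ref{t1} is Weyl's second moment argument \cite{We}. Apart from textbook facts, all that we use is proved here.
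\end{rem}

\section{Finite system size}\label{s3}

\begin{obs}
Write $\one=(1,\dots,1)$. The coupling in \eqref{F} depends only on differences of coordinates, so
\begin{equation}\label{diag}
F^n(x+t\one)=F^nx+2^nt\one\qquad(x\in\T^N,\ t\in\T,\ n\ge0).
\end{equation}
Thus $F$ maps each \emph{diagonal circle} $x+\T\one$ onto another one by doubling, and it carries normalized length to normalized length.
\end{obs}

\begin{proof}[Proof of Theorem \ref{t1}]
Fix $x$, $s$ and an integer $q\ne0$. By \eqref{diag}, the unimodular functions $t\mapsto\exp\big(2\pi iq\,(F^n(x+t\one))_s\big)$, $n\ge0$, are orthonormal in $L^2(\T)$. The average of the first $m$ of them with a given parity of $n$ therefore has squared norm $1/m$. This is summable over the perfect squares $m$, so along the squares the averages tend to $0$ for almost every $t$. The terms are bounded, so the same holds along all $m$. Weyl's criterion and Fubini's theorem complete the proof.
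\end{proof}

\subsection{\boldmath$N=3$: the signed gaps}

From now on $N=3$ and $0\le\eps<1$. Let $e_1,e_2,e_3$ be the standard basis of $\R^3$, and put
\[
\lambda=2(1-\eps),\qquad c=(\tfrac13,\tfrac13,\tfrac13),\qquad
\Delta=\{b\in(0,1)^3: b_1+b_2+b_3=1\},\qquad X=\Delta\cup(-\Delta).
\]
If $x\in\T^3$ has distinct coordinates, there is a unique $\beta(x)\in X$ with
\[
\beta(x)\equiv(x_2-x_3,\ x_3-x_1,\ x_1-x_2)\mod\Z^3 .
\]
Indeed, the fractional parts of these differences add up to $1$ or $2$, and in the second case we subtract $1$ from each. The number $|\beta(x)_i|$ is the length of the gap opposite to site $i$. The fibres of $\beta$ are diagonal circles, and $\beta$ carries Lebesgue measure to normalized area on $X$.

The lines $b_k=\frac12$ divide $\Delta$ into the \emph{corners} $\Delta_k=\{b\in\Delta:b_k>\frac12\}$, $k=1,2,3$, and the \emph{central triangle} $\Delta_0=\{b\in\Delta:\max_i b_i<\frac12\}$, see Figure \ref{fig}. We use the same names for their negatives, and call the eight open triangles $\pm\Delta_k$ \emph{cells}. Define $S$ on the cells by $S(-b)=-S(b)$ and
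\begin{equation}\label{S}
S(b)=\begin{cases}
\phantom{-}e_k+\lambda(b-e_k)&\text{if } b\in\Delta_k,\ k=1,2,3,\\
-c+\lambda(b-c)&\text{if } b\in\Delta_0.
\end{cases}
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw (0,0) node[left]{$e_1$} -- (4,0) node[right]{$e_2$} -- (2,3.464) node[above]{$e_3$} -- cycle;
\draw (2,0) -- (3,1.732) -- (1,1.732) -- cycle;
\node at (1,0.55) {$\Delta_1$};
\node at (3,0.55) {$\Delta_2$};
\node at (2,2.3) {$\Delta_3$};
\node at (2,1.15) {$\Delta_0$};
\begin{scope}[xshift=6.5cm]
\filldraw[fill=gray!25] (0.88,0.508) -- (3.12,0.508) -- (2,2.448) -- cycle;
\draw (0,0) node[left]{$e_1$} -- (4,0) node[right]{$e_2$} -- (2,3.464) node[above]{$e_3$} -- cycle;
\draw[dashed] (0,0) -- (3,1.732);
\draw[dashed] (4,0) -- (1,1.732);
\draw[dashed] (2,3.464) -- (2,0);
\fill (2,1.155) circle (0.05);
\end{scope}
\end{tikzpicture}
\caption{Left: the cells of $\Delta$. Right: the medians, which meet at $c$, and the region $\min_i b_i>\frac\eps3$ used in part (B).}\label{fig}
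\end{figure}

\begin{lem}\label{l1}
If $\beta(x)$ lies in a cell, then $\beta(Fx)=S(\beta(x))$. Moreover,
\begin{equation}\label{bounds}
S(b)_k>\eps\quad\text{for } b\in\Delta_k,\ k\ne0,\qquad\qquad \max_i S(b)_i<-\tfrac\eps3\quad\text{for } b\in\Delta_0 .
\end{equation}
\end{lem}

\begin{proof}
The bounds follow from $1+\lambda(\frac12-1)=\eps$ and $-\frac13+\lambda(\frac12-\frac13)=-\frac\eps3$. They show that $S$ maps the corners of $\Delta$ into $\Delta$, and $\Delta_0$ into $-\Delta$.

Since $F$, $\beta$ and $S$ are odd, we may assume that $b=\beta(x)\in\Delta$. By \eqref{F}, the vector of differences of $Fx$ is congruent to
\[
2b-2\eps\,g(b)+2\eps\big(g(b_1)+g(b_2)+g(b_3)\big)c,
\]
where $g(b)=(g(b_1),g(b_2),g(b_3))$. On the corner $\Delta_k$ we have $g(b)=b-e_k$, which gives $\lambda b+(2-\lambda)e_k=S(b)+e_k$. On $\Delta_0$ we have $g(b)=b$, which gives $\lambda b+(2-\lambda)c=S(b)+3c$. Both are congruent to $S(b)\in X$.
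\end{proof}

On each cell $S$ is a homothety of ratio $\lambda>0$. Hence almost every orbit is defined for all times, images and preimages of null sets are null, and images of open sets are open. Here and below, $S(U)$ is the image of the part of $U$ on which $S$ is defined.

\subsection{\boldmath$N=3$: invariant measures}

In this subsection $\eps<\frac12$, that is, $\lambda>1$. We write $|V|$ for area and $\per V$ for perimeter, and we recall three standard facts about a bounded convex open plane set $V$ (see \cite{San} for the first).
\begin{itemize}
\item The Cauchy--Crofton formulas: for the measure $d\ell=dp\,d\theta$ on lines, $p\in\R$, $0\le\theta<\pi$, the lines meeting $V$ have measure $\per V$, and $\int\len(\ell\cap V)\,d\ell=\pi|V|$.
\item The set $V$ contains a disc of radius $|V|/\per V$.
\item We have $|V|^{1/2}\le\per V$.
\end{itemize}

An \emph{$n$-cylinder} is a nonempty set $A_0\cap S^{-1}A_1\cap\dots\cap S^{-(n-1)}A_{n-1}$, where the $A_i$ are cells. The $n$-cylinders partition $X$ mod $0$. Each is an open convex polygon with sides parallel to those of $\Delta$, on which $S^n$ is a homothety of ratio $\lambda^n$. For an open disc $W\subset X$, let
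\[
p_n(W)=\sum_{C\ n\text{-cylinder}}\per(W\cap C).
\]

\begin{lem}\label{l2}
There is a constant $K$ such that, for every disc $W\subset X$, we have $p_n(W)\le K\lambda^n|W|$ for all sufficiently large $n$.
\end{lem}

\begin{proof}
Fix $k$ with $\lambda^k\ge12$. The $k$-cylinders are disjoint and have angles of at least $60^\circ$, so any point lies in the closure of at most six of them. By compactness there is $\delta>0$ such that a segment of length at most $\delta$ meets at most six of them. A segment of length $t$ thus meets at most $6(1+t/\delta)$.

Let $M_n(I)$ be the number of $n$-cylinders which meet a segment $I\subset X$. Applying the last bound to the segments $S^n(I\cap C)$, for these cylinders $C$, and adding, we get
\[
M_{n+k}(I)\le 6M_n(I)+6\lambda^n\len(I)/\delta .
\]
Integration over the chords $I=\ell\cap W$ gives $p_{n+k}(W)\le6p_n(W)+6\pi\lambda^n|W|/\delta$. So $q_n=\lambda^{-n}p_n(W)$ satisfies $q_{n+k}\le\frac12q_n+\frac{\pi}{2\delta}|W|$. Hence $\limsup q_n\le\pi|W|/\delta$, and $K=4/\delta$ will do.
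\end{proof}

Call a measurable set $E\subset X$ \emph{invariant} if $S^{-1}E=E$ mod $0$. Call it \emph{minimal} if, in addition, it has positive area and no invariant subset of smaller positive area.

\begin{prop}\label{p1}
The set $X$ is partitioned mod $0$ into finitely many minimal sets $E_1,\dots,E_m$, each of which contains a disc mod $0$. Each $\beta^{-1}E_j$ carries exactly one acim of $F$. These $m$ measures are ergodic, and every acim is a convex combination of them.
\end{prop}

\begin{proof}
\emph{Discs.} Let $E$ be invariant with $|E|>0$, and let $\eta>0$. By the Lebesgue density theorem there is a disc $W$ with $|W\setminus E|\le\eta|W|$. For large $n$, Lemma \ref{l2} shows that the nonempty pieces $P=W\cap C$ cut out by the $n$-cylinders satisfy
\[
\sum_P\Big(\frac{\per P}{K\lambda^n}+\frac{|P\setminus E|}{\eta}\Big)\le2|W|=\sum_P2|P| .
\]
So for some piece the term on the left is at most $2|P|$. Its image $V=S^nP$ is convex, with $\per V\le2K|V|$ and $|V\setminus E|\le2\eta|V|\le2\eta|X|$. In particular, $V$ contains a disc of radius $r=1/(2K)$. Letting $\eta\to0$ and passing to a convergent subsequence of centres, we find a disc of radius $r$ contained in $E$ mod $0$. Thus the invariant sets form an algebra whose non-null members have area at least $\pi r^2$. The $E_j$ are its finitely many atoms.

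\emph{Existence.} Take a disc $W\subset E_j$ mod $0$. The image under $S^n$ of the area measure on $W$ has density $f_n=\lambda^{-2n}\sum_P\chi_{S^nP}$, where $\chi$ denotes an indicator function. Therefore
\[
\|f_n\|_{L^2}\le\lambda^{-2n}\sum_P\per(S^nP)=\lambda^{-n}p_n(W),
\]
which is bounded in $n$. A weak limit point $f$ in $L^2$ of the averages $\frac1n\sum_{i<n}f_i$ is an $S$-invariant density of mass $|W|$, vanishing outside $E_j$. By Observation 1, the density $f\circ\beta$ is $F$-invariant, and after normalization it gives an acim.

\emph{Ergodicity and uniqueness.} Let $F^{-1}A=A$. By \eqref{diag}, the function $\chi_A=\chi_A\circ F^n$ is unchanged by the translation by $t\one$ whenever $2^nt\in\Z$. Dyadic numbers are dense and translation is continuous in $L^1$, so $A=\beta^{-1}E$ mod $0$ for some $E$, which is invariant by Lemma \ref{l1}. Hence $A$ is null or conull in each $\beta^{-1}E_j$, and every acim carried by $\beta^{-1}E_j$ is ergodic. There is only one, because the mean of two distinct ones would not be ergodic. Finally, any acim is the sum of its restrictions to the sets $\beta^{-1}E_j$, and these restrictions are invariant.
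\end{proof}

\subsection{\boldmath$N=3$: the three regimes}

\begin{proof}[Proof of Theorem \ref{t2}]
\textbf{Case (A).} Here $\lambda^2>2$. Let $U$ be the union of the forward images of a disc contained mod $0$ in $E_j$. Then $U$ is open, $S(U)\subset U$, and $U\subset E_j$ mod $0$. We show that $c\in U$. This means that every $E_j$ contains a neighbourhood of $c$ mod $0$, so $m=1$ in Proposition \ref{p1}, as required.

If an open convex set $V\subset U$ meets at most one corner, the cells cut it into at most two convex parts. The image of the larger part is an open convex subset of $U$ of area at least $\frac{\lambda^2}{2}|V|$. Areas are bounded, so after finitely many repetitions we reach a set which meets two corners, say those with indices $1$ and $2$. On this convex set $b_1-b_2$ changes sign, so it vanishes somewhere. Thus the open set
\[
Z=\{s\in(0,\tfrac12):(s,s,1-2s)\in U\cup(-U)\}
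\]
is nonempty. By \eqref{S}, we have $h(Z\setminus\{\frac14\})\subset Z$, where
\[
h(s)=\lambda s\quad\text{for } s<\tfrac14,\qquad h(s)=\tfrac13-\lambda(s-\tfrac13)\quad\text{for } s>\tfrac14 .
\]

Let $J$ be a longest interval in $Z$. It contains $\frac14$, or else $h(J)$ would be longer. Let $J'$ be the longer of the two parts of $J\setminus\{\frac14\}$. The interval $h(J')$ also contains $\frac14$, or else $h^2(J')$ would be an interval of length at least $\frac{\lambda^2}{2}\len J>\len J$. The right endpoint of $h(J')$ is $\frac\lambda4$ or $\frac13+\frac\lambda{12}$, and both exceed $\frac13$. Hence $\frac13\in Z$, that is, $U$ contains $c$ or $-c$. As $S(-c)=c$, we get $c\in U$.

\medskip
\textbf{Case (B).} Here $\lambda>1$, and the lower bound on $\eps$ amounts to $2\eps^2-8\eps+3\le0$, that is,
\begin{equation}\label{thr}
\lambda\big(1-\tfrac\eps3\big)\le1 .
\end{equation}
Let $G=\{b\in X:\min_i|b_i|>\frac\eps3\}$. Then $S(G)\subset G$, since a coordinate of $S(b)$ is either controlled by \eqref{bounds} or equal to $\lambda b_i$.

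We claim that on $G$ the map $S$ preserves the order of the coordinates. By oddness, let $b\in G\cap\Delta$. On $\Delta_0$, all three coordinates undergo the same increasing map. On the corner $\Delta_k$, the two smaller coordinates $b_j,b_l$ are multiplied by $\lambda$. The largest one remains the largest, because $b_k>\frac12$, $b_l>\frac\eps3$ and \eqref{thr} give
\[
S(b)_k-S(b)_j=1-\lambda\big(2(1-b_k)-b_l\big)>1-\lambda\big(1-\tfrac\eps3\big)\ge0 .
\]

So the six strict orderings $\sigma$ of the coordinates define disjoint nonempty open sets $G_\sigma\subset G$ with $S(G_\sigma)\subset G_\sigma$. Each increasing union $\bigcup_nS^{-n}G_\sigma$ is invariant, hence contains some $E_j$ mod $0$. The corresponding ergodic acim gives the same measure to all the sets $\beta^{-1}S^{-n}G_\sigma$, so it is carried by $\beta^{-1}G_\sigma$. These six open sets are disjoint, so the six supports are distinct.

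\medskip
\textbf{Case (C).} Here $0<\lambda<1$. By \eqref{S}, each corner is contracted into itself, towards its vertex $\pm e_k$. An orbit which never enters a corner alternates between $\Delta_0$ and $-\Delta_0$, and tends to the cycle $\{c,-c\}$. Each alternative occurs on a nonempty open set. Now $\pm e_k\equiv0$ mod $\Z^3$ and $\beta^{-1}(\pm c)=\Gamma_\pm$. So almost every orbit of $F$ approaches either $\Gamma_0$, or $\Gamma_+$ and $\Gamma_-$ in turn.

Each of these circles is parametrized by the first coordinate. By Theorem \ref{t1}, this coordinate is equidistributed along the even and along the odd times for almost every orbit. Hence the $\omega$-limit set of almost every point is exactly $\Gamma_0$ or exactly $\Gamma_+\cup\Gamma_-$, and both occur with positive measure. This identifies the Milnor attractor. On these circles the coupling terms in \eqref{F} vanish, so $F\Gamma_0=\Gamma_0$ and $F\Gamma_\pm=\Gamma_\mp$.
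\end{proof}

\section{Concluding remarks}\label{s4}

All three regimes were read off from formula \eqref{S}, and each threshold enters in a simple way.
\begin{itemize}
\item The value $1-\frac{\sqrt2}{2}$ corresponds to $\lambda^2=2$. Below it, the growth of an area in one step, or of a length in two steps, outweighs a cut into two parts.
\item The value $\frac{4-\sqrt{10}}{2}$ corresponds to equality in \eqref{thr}. From there on, a gap longer than $\frac12$ cannot be overtaken inside $G$.
\item The value $\frac12$ corresponds to $\lambda=1$, where the homotheties turn into contractions.
\end{itemize}
The six sets $G_\sigma$ are permuted by relabelling the sites and by the inversion $x\mapsto-x$, which displays the symmetry breaking described in \cite{F14,SB}.

It is conjectured in \cite{SB} that the acim is unique for all $\eps<\frac{4-\sqrt{10}}{2}$, and that there are exactly six components in case (B). We do not settle this. By Proposition \ref{p1}, both assertions are questions about the number of minimal sets of the planar map $S$.

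\begin{thebibliography}{99}
\small

\bibitem{F14} B. Fernandez, Breaking of ergodicity in expanding systems of globally coupled piecewise affine circle maps, \emph{J. Stat. Phys.} 154 (2014), 999--1029.

\bibitem{F20} B. Fernandez, Computer-assisted proof of loss of ergodicity by symmetry breaking in expanding coupled maps, \emph{Ann. Henri Poincar\'e} 21 (2020); arXiv:1903.04941.

\bibitem{FS} B. Fernandez and F. M. S\'elley, Conditioning problems for invariant sets of expanding piecewise affine mappings: application to loss of ergodicity in globally coupled maps, \emph{Nonlinearity} 35 (2022), 3991--4042.

\bibitem{FV} B. Fernandez and E. Vernier, Symmetry-breaking-induced loss of ergodicity in maps of the simplex with inversion symmetry, arXiv:2211.11078.

\bibitem{KL} G. Keller and C. Liverani, Uniqueness of the SRB measure for piecewise expanding weakly coupled map lattices in any dimension, \emph{Comm. Math. Phys.} 262 (2006), 33--50.

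\bibitem{KY} J. Koiller and L.-S. Young, Coupled map networks, \emph{Nonlinearity} 23 (2010), 1121--1141.

\bibitem{LY} A. Lasota and J. A. Yorke, On the existence of invariant measures for piecewise monotonic transformations, \emph{Trans. Amer. Math. Soc.} 186 (1973), 481--488.

\bibitem{Mi} J. Milnor, On the concept of attractor, \emph{Comm. Math. Phys.} 99 (1985), 177--195.

\bibitem{San} L. A. Santal\'o, \emph{Integral Geometry and Geometric Probability}, Addison-Wesley, 1976.

\bibitem{Sa} B. Saussol, Absolutely continuous invariant measures for multidimensional expanding maps, \emph{Israel J. Math.} 116 (2000), 223--248.

\bibitem{S18} F. M. S\'elley, Symmetry breaking in a globally coupled map of four sites, \emph{Discrete Contin. Dyn. Syst.} 38 (2018); arXiv:1612.01310.

\bibitem{SB} F. S\'elley and P. B\'alint, Mean-field coupling of identical expanding circle maps, \emph{J. Stat. Phys.} 164 (2016), 858--889; arXiv:1512.05556.

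\bibitem{Ta} M. Tanzi, Mean-field coupled systems and self-consistent transfer operators: a review, arXiv:2211.11245.

\bibitem{Th} D. Thomine, A spectral gap for transfer operators of piecewise expanding maps, \emph{Discrete Contin. Dyn. Syst.} 30 (2011), 917--944.

\bibitem{Ts} M. Tsujii, Absolutely continuous invariant measures for expanding piecewise linear maps, \emph{Invent. Math.} 143 (2001), 349--373.

\bibitem{We} H. Weyl, \"Uber die Gleichverteilung von Zahlen mod.\ Eins, \emph{Math. Ann.} 77 (1916), 313--352.

\bibitem{Wi} R. F. Williams, The structure of Lorenz attractors, \emph{Publ. Math. IH\'ES} 50 (1979), 73--99.

\end{thebibliography}

\end{document}
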